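\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\OO}{\mathcal O}
\newcommand{\V}{\mathcal V}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak g_{\mathrm{loc}}}
\newcommand{\pa}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\dv}{div}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\title{Residues and quantum master equation on complex manifolds}
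\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Si Li proved that on a flat Riemann surface the renormalized quantum master equation for a translation invariant chiral interaction is a Maurer--Cartan equation for vertex operators. We extend this correspondence to every complex manifold of every dimension. The brackets are residues of Wick contractions along the small diagonal, and on a Riemann surface they reduce to the Borcherds bracket of a vertex algebra bundle. We also show that the correspondence is complete: the Maurer--Cartan space is homotopy equivalent to the space of all solutions of the quantum master equation, chiral or not. On compact K\"ahler manifolds the construction agrees with heat kernel renormalization for all smooth metrics.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The quantum master equation (QME) is the consistency condition for quantizing a gauge theory in the Batalin--Vilkovisky (BV) formalism. In Costello's formulation \cite{Co} it is an identity between infinite sums of renormalized Feynman integrals, and one would like to replace it by a local equation. Li \cite{Li} achieved this for $\beta\gamma$--$bc$ systems on $\C$, $\C^*$ and elliptic curves. His main theorem says that a translation invariant chiral interaction solves the renormalized QME exactly when its zero mode is a Maurer--Cartan (MC) element of the modes Lie algebra of the free vertex algebra. He asked for an extension to arbitrary surfaces.

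Later work has gone in two directions. On curves, Li and Zhou \cite{LZ} developed regularized integrals, and Gui and Li \cite{GL} recast the elliptic case in terms of chiral algebras. Gui \cite{Gui} constructed a trace map for chiral Weyl algebras in all genera, and again raised the question of extending Li's theorem. In higher dimensions, finiteness and anomalies on affine space were studied in \cite{Wi,BGKWY,Wa,WW}, and the resulting higher operations in \cite{GKW,GWW}. The results closest to ours are those of Wang and Yan \cite{WY1,WY2}. On closed \emph{real-analytic K\"ahler} manifolds they prove that holomorphic graph integrals converge, and that the heat kernel, principal value and zeta function prescriptions agree. They also express the anomaly of a graph through boundary integrals in Schwinger space.

Our main result (Theorem \ref{main}) is the correspondence
\[
\boxed{\text{all solutions of the renormalized QME}}\ \simeq\ \boxed{\text{MC elements for the residue brackets}}
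\]
on an arbitrary complex manifold $X$, which need not be flat, compact or K\"ahler. The fields take values in any graded holomorphic bundle of finite rank, and the Poisson kernel may be degenerate, as it is for chiral bosons. We show that residues of Wick contractions make the chiral local functionals into an $L_\infty$ algebra $\g$, independent of choices up to quasi-isomorphism. A chiral interaction solves the QME if and only if it is an MC element of $\g$. Moreover, the induced map of moduli spaces is a homotopy equivalence. Thus chirality, which is a hypothesis in \cite{Li}, can always be arranged by a gauge equivalence.

For a Riemann surface, $\g$ is the differential graded Lie algebra of modes of the vertex algebra bundle (Theorem \ref{curve}). This answers the questions of Li and Gui for the QME. For a compact K\"ahler manifold, our effective interactions are the limits of the heat kernel regularization (Theorem \ref{heat}). This removes real analyticity from the convergence theorem of \cite{WY2}. The K\"ahler condition cannot be removed from that statement (Remark \ref{nonkahler}). In dimension greater than one we do not compare $\g$ with the chiral algebras of \cite{FG} or \cite{GWW}.

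Several of our tools are borrowed. Principal values on the Fulton--MacPherson space, and a Getzler type filtration of the heat kernel, were brought to this subject in \cite{WY1}. Our residue calculus adapts that of Herrera--Lieberman, Andersson--Wulcan and Bj\"ork--Samuelsson \cite{HL,AW,BS}. Building parametrices from Bochner--Martinelli kernels goes back to \cite{TT}. For non-chiral vertices we use Speer's analytic renormalization \cite{Sp}. That anomalies of general local functionals form an $L_\infty$ algebra is known in other frameworks, see \cite{Fr}.

\medskip
\noindent\textbf{Conventions}
\begin{itemize}
\item $X$ is a second countable complex manifold of dimension $d\ge1$. The small diagonal is $Z_n\subset X^n$, and $Z=Z_2$. Near $Z$ we use coordinates $(z,w)$ and put $\zeta=z-w$.
\item We use Koszul signs. A $(0,q)$-form has degree $q$. A density, that is a $(d,q)$-form, has degree $q-d$, so that $\int_X$ has degree $0$. The same rule applies on $X^n$. Multilinear identities are written for even inputs; the general case follows by adjoining odd parameters.
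\item Orders of poles and of differential operators are only required to be locally bounded.
\item The brackets $\ell_n$ of an $L_\infty$ algebra $\mathfrak a$ are graded symmetric of degree $1$. An MC element has degree $0$ and satisfies $\sum_{n\geq1}\ell_n(I,\dots,I)/n!=0$. The $m$-simplices of $\MC_\bullet(\mathfrak a)$ are the MC elements of $\mathfrak a\hat\otimes\Omega_m$, where $\Omega_m$ denotes polynomial forms on the $m$-simplex. Completions refer to the weight defined in Section \ref{effective}.
\end{itemize}

\section{BV formalism and renormalization on complex manifolds}

In this section we construct parametrices on an arbitrary complex manifold, and we parametrize effective theories by local functionals.

\subsection{Free holomorphic theories}
Let $E$ be a $\mathbb Z$-graded holomorphic bundle of finite rank, and $\delta$ a holomorphic differential operator on $E$ of degree $1$ with $\delta^2=0$. The complex of fields is
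\[
\E=\Omega_c^{0,\bullet}(X,E),\qquad Q=\db+\delta .
\]
A \emph{kernel} is a $(0,\bullet)$-current on $X^2$ with values in $E\boxtimes E$. The operators $\db,\delta,Q$ act on kernels by the Leibniz rule. In coordinates, let
\[
B=c_d|\zeta|^{-2d}\sum_a(-1)^{a-1}\bar\zeta^a\,d\bar\zeta^1\cdots\widehat{d\bar\zeta^a}\cdots d\bar\zeta^d
\]
be the Bochner--Martinelli form, so that $\kappa=\db B$ is the delta $(0,d)$-current of $Z$.

\begin{defn}
A \emph{free holomorphic theory} is a triple $(E,\delta,K_0)$, where $K_0$ is a symmetric kernel of degree $1$ supported on $Z$, with $\delta K_0=0$, and locally $K_0=\sum_\beta c_\beta(w)\pa_z^\beta\kappa$ with holomorphic matrices $c_\beta$.
\end{defn}

A $\delta$-compatible symplectic pairing $E\otimes E\to K_X[d-1]$ gives an example in which only $\beta=0$ occurs. Chiral bosons give an example with one derivative. We fix a free theory from now on.

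\subsection{Principal values and residues}
Let $X[n]\to X^n$ be the Fulton--MacPherson space \cite{FM}, whose construction by blow-ups applies to complex manifolds. The map is proper and is an isomorphism over the configuration space $\Conf_n(X)$. The complement is a normal crossing divisor with smooth components $D_S$, indexed by $S\subset\{1,\dots,n\}$ with $|S|\ge2$. The ideal of the diagonal where the points of $S$ coincide pulls back to the ideal of $\sum_{S'\supset S}D_{S'}$. In particular there are maps $X[n]\to X[2]$ for all pairs of points. We write $s_i$ for local coordinates defining the divisors.

\begin{defn}
A smooth form on $\Conf_n(X)$ is \emph{moderate} if, locally on $X[n]$, it lies in the algebra generated by smooth forms and $s_i^{-1}$, $\bar s_i^{-1}$, $\log|s_i|^2$. It is \emph{admissible} if it lies in the subalgebra generated by smooth forms and
\[
s_i^{-1},\qquad \bar s_i\log^j|s_i|^2,\qquad d\bar s_i\log^j|s_i|^2\qquad(j\ge1).
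\]
\end{defn}

Both classes are preserved when an $s_i$ is replaced by a unit times a monomial. So they are independent of coordinates and stable under pullback along $X[n]\to X[2]$. Moderate forms are stable under all differential operators on $X^n$. Admissible forms are stable under $\db$, and under holomorphic differential operators, since holomorphic vector fields lift to meromorphic ones.

By a partition of unity, choose a smooth symmetric function $\rho$ on $X^2$, positive off $Z$, which near $Z$ has the form $\sum h_{ab}\zeta^a\bar\zeta^b$ with $(h_{ab})$ smooth and positive definite. Its pullback to $X[2]$ is $|s|^2$ times a positive function, and $\pa^\beta\rho/\rho$ is admissible for every holomorphic derivative $\pa^\beta$. Put $\rho_{ij}=\rho(x_i,x_j)$. The next two propositions are proved in the Appendix.

\begin{prop}\label{res}
Let $u$ be admissible on $\Conf_n(X)$, $n\geq2$. Let $r=\sum_{i<j}m_{ij}\rho_{ij}$ with constants $m_{ij}>0$, and let $\chi\in C_c^\infty(\mathbb R)$.
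\begin{enumerate}
\item The current $(\prod\rho_{ij})^\mu u$ continues holomorphically from $\operatorname{Re}\mu\gg0$ to $\mu=0$. Its value $[u]$ there is independent of $\rho$. The map $u\mapsto[u]$ is linear over smooth forms and commutes with holomorphic differential operators.
\item $\chi(r/\ep)[u]\to0$ as $\ep\to0$.
\item If $\chi=1$ near $0$, then the limit
\[
\Res u:=\lim_{\ep\to0}\chi(r/\ep)\,\db[u]
\]
exists, is independent of $\chi$ and $r$, and is supported on $Z_n$. It is graded linear over smooth forms. For $n=2$ it equals $\db[u]-[\db u]$.
\item Locally there are finitely many smooth forms $c_\beta$ on $X$ such that
\[
\int_{X^n}\Res u\wedge\psi=\sum_\beta\int_Xc_\beta\wedge(\pa^\beta\psi)|_{Z_n}.
\]
Here $\pa^\beta$ are holomorphic derivatives, and holomorphic volume elements are treated as frames of line bundles. If $u$ has antiholomorphic degree less than $d(n-1)-1$, then $\Res u=0$.
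\end{enumerate}
\end{prop}

\begin{prop}\label{mero}
For each edge $e$ of a graph on $\{1,\dots,n\}$ without self-loops, let $u_e(\lambda_e)$ be a moderate form in the two ends of $e$, polynomial in $\lambda_e$. Then $\prod_e\rho_e^{\lambda_e}u_e(\lambda_e)$ continues meromorphically to $\lambda=0$ as a current. Its poles there lie on hyperplanes $\sum_{e\in E'}\lambda_e=0$, for sets $E'$ of edges. The pushforward of its product with a test form to any factor $X$ is a meromorphic family of smooth forms. If all $u_e$ are admissible, it is holomorphic at $0$ with value $[\prod_eu_e(0)]$.
\end{prop}

\subsection{Parametrices}

\begin{defn}
A \emph{parametrix} is a symmetric, properly supported, admissible $E\boxtimes E$-valued $(0,\bullet)$-form $P$, of degree $0$ and antiholomorphic degree at most $d-1$, such that $K_P:=K_0-Q[P]$ is smooth.
\end{defn}

\begin{prop}\label{param}
Parametrices exist. Any two satisfy $[P_1]-[P_0]=Q[H]+\text{smooth}$, where $H$ is symmetric, properly supported and admissible, of degree $-1$ and antiholomorphic degree at most $d-2$.
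\end{prop}

\begin{proof}
Let $\mathcal C$ be the sheaf on $X^2$ of admissible $(0,\bullet)$-forms modulo smooth ones. Let $\mathcal R$ be the sheaf of currents $\sum a_\beta(w)\wedge\pa_z^\beta\kappa$ with smooth $(0,\bullet)$-forms $a_\beta$. By Proposition \ref{res} we have a map $\Res:\mathcal C\to\mathcal R$ which anticommutes with $\db$ and commutes with holomorphic differential operators. It is onto because $\Res\pa^\beta B=\pa^\beta\kappa$.

\smallskip\noindent\emph{Step 1: $\Res$ is a quasi-isomorphism.}
The cohomology of $\mathcal R$ consists of the sums $\sum c_\beta(w)\pa^\beta\kappa$ with $c_\beta$ holomorphic. So we must show that the cohomology of $\mathcal C$ consists of the sums $\sum c_\beta(w)\pa^\beta B$.

Let $\varpi:X[2]\to X^2$ be the blow-up, with divisor $D$. Let $\mathcal S_k$ be the direct image of the Dolbeault complex of $\OO(kD)$. Since $R\varpi_*\OO=\OO$, the quotient of $\mathcal S_0$ by smooth forms is acyclic. For $k\ge1$, the complex $\mathcal S_k/\mathcal S_{k-1}$ computes $R\varpi_*\OO_D(kD)$, whose fiber is $H^\bullet(\mathbb P^{d-1},\OO(-k))$. This is concentrated in degree $d-1$. For $|\beta|=k-d$, the form $\pa^\beta B$ is a nonzero multiple of $\bar\zeta^\beta|\zeta|^{-2|\beta|}B$. These forms give a basis of the fiber, Serre dual up to scalars to the monomials $\zeta^\beta$.

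It remains to see that logarithms add no cohomology. Filter admissible forms on $X[2]$ by the power $j$ of the logarithm. By uniqueness of asymptotic expansions, the $j$-th quotient for $j\geq1$ is the ideal $(\bar s,d\bar s)$ in smooth forms with $s$ inverted, modulo forms flat along $D$. By Borel's lemma it consists of formal series in $s,\bar s$ lying in that ideal, and formal integration in $\bar s$ contracts it. These sheaves are fine, so their direct images are acyclic too.

\smallskip\noindent\emph{Step 2: Global solutions.}
The kernel of $\Res$ is therefore an acyclic complex of fine sheaves. Let $N$ be its space of global sections with values in $E\boxtimes E$. Since $N$ is $\db$-acyclic, we can remove top components one at a time. Hence a $Q$-cocycle in $N$ of antiholomorphic degree at most $q$ has a $Q$-primitive in $N$ of antiholomorphic degree at most $q-1$.

Choose $u$ of type $(0,d-1)$ with $\Res u=K_0$. Then $Qu\in N$, so $Qu=Qu'$ with $u'\in N$ as above. A representative of $u-u'$, symmetrized and cut off near $Z$, is a parametrix. Finally, $P_1-P_0$ is a $Q$-cocycle in $N$, and a symmetrized and cut off primitive gives $H$.
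\end{proof}

We fix a parametrix $P_0$. In what follows $P$ ranges over the parametrices for which $P-P_0$ is smooth. This plays the role of a gauge fixing. When $d=1$ it imposes no condition, by Proposition \ref{param}.

\subsection{Effective theories}\label{effective}
We follow \cite[Chapter 5]{Co} and \cite[Section 7.2]{CG}, and work modulo field-independent functionals. Let $\OO^+$ be the space of series $F=\sum\hbar^gF_{g,k}$, over $g\geq0$ and $k\ge1$ with positive \emph{weight} $2g+k-2$. Each $F_{g,k}$ is a symmetric $k$-linear functional on $\E$, given by a properly supported distribution on $X^k$. It is required to have smooth first derivative: inserting $k-1$ fields defines a continuous map to smooth sections. The local functionals $\gl\subset\OO^+$ are those whose components are supported on the small diagonals.

For a smooth, symmetric, properly supported kernel $R$, let $\pa_R$ be the second order operator of contraction with $R$. The operator $\Delta_P=\pa_{K_P}$ has a BV bracket $\{-,-\}_P$, and $(\OO^+,Q+\hbar\Delta_P,\{-,-\}_P)$ is a (shifted) dg Lie algebra. Put
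\[
\Theta_P(F)=(Q+\hbar\Delta_P)F+\tfrac12\{F,F\}_P,\qquad W(R,F)=\hbar\log\big(e^{\hbar\pa_R}e^{F/\hbar}\big).
\]
The second expression stands for the usual sum over connected graphs, which is finite in each weight. From $[Q,\pa_R]=\pa_{QR}$ one gets
\begin{equation}\label{conj}
(Q+\hbar\Delta_{P'})e^{\hbar\pa_{P'-P}}=e^{\hbar\pa_{P'-P}}(Q+\hbar\Delta_P).
\end{equation}
So the derivative of $W(P'-P,-)$ at $F$ sends $\Theta_P(F)$ to $\Theta_{P'}(W(P'-P,F))$.

\begin{defn}
Let $\Lambda$ be a commutative dg algebra. An \emph{effective family} over $\Lambda$ consists of degree $0$ elements $F[P]\in\OO^+\hat\otimes\Lambda$ such that:
\begin{itemize}
\item $F[P']=W(P'-P,F[P])$ for all $P,P'$;
\item given $g,k$ and a neighborhood $U$ of $Z_k$, we have $\supp F_{g,k}[P]\subset U$ whenever $P$ is supported in a sufficiently small neighborhood of $Z$.
\end{itemize}
It solves the QME if $d_\Lambda F[P]+\Theta_P(F[P])=0$ for one, and hence every, $P$. The solutions over the algebras $\Omega_m$ form a simplicial set $\mathcal M_\bullet$. Its edges are the gauge equivalences.
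\end{defn}

We now attach an effective family to any $I\in\gl$. Set
\[
P^\lambda=\rho^\lambda P_0+(P-P_0).
\]
On a compact set, this kernel has as many continuous derivatives as we wish when $\operatorname{Re}\lambda\gg0$. Take a connected graph with at least one leg, put $I$ on its vertices, and put $P^{\lambda_e}$ on each edge $e$. Self-loops see only $P-P_0$. By Proposition \ref{mero}, the graph integral continues to a meromorphic germ at $\lambda=0$.

Following \cite{Sp}, let $\ev$ take constant Laurent coefficients in the variables $\lambda_e$ one after another, and average over all orders. It evaluates holomorphic germs at $0$, and it is multiplicative on germs in disjoint sets of variables. Applying $\ev$ to each term of the graph sum defines
\[
\Phi^P(I)=\sum_{n\geq1}\frac1{n!}\Phi_n^P(I,\dots,I),\qquad\Phi_1^P=e^{\hbar\pa_{P-P_0}},
\]
where $n$ counts vertices. Its components have smooth first derivative by Proposition \ref{mero}.

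\begin{prop}\label{bij}
Each renormalized graph is supported on the configurations in which the ends of every edge form a point of $Z\cup\supp P$. The map $I\mapsto\{\Phi^P(I)\}_P$ is a bijection from the degree $0$ elements of $\gl\hat\otimes\Lambda$ to effective families over $\Lambda$.
\end{prop}

\begin{proof}
Outside $Z\cup\supp P$, the kernel $P^{\lambda_e}=(\rho^{\lambda_e}-1)P_0$ is smooth, holomorphic in $\lambda_e$ and zero at $\lambda_e=0$. The other factors do not involve $\lambda_e$, so $\ev$ gives zero. This proves the first claim, and with it the support axiom.

Next write $P'^\lambda=P^\lambda+(P'-P)$ on each edge. The edges carrying $P^\lambda$ form a subgraph whose components depend on disjoint sets of variables. Since $\ev$ factors over these components, we obtain the graph expansion of $W(P'-P,\Phi^P(I))$. Thus $\Phi^P(I)$ is an effective family.

The weight $w$ part of $\Phi^{P_0}(I)$ is that of $I$ plus an expression in lower weights, which gives injectivity. For surjectivity, suppose that $F[P]$ and $\Phi^P(I)$ agree below weight $w$. Their difference in weight $w$ satisfies $J[P]=e^{\hbar\pa_{P-P_0}}J[P_0]$. Its lowest term in $\hbar$ is independent of $P$, so it is local by the support axiom. Add this term to $I$ and repeat. After finitely many steps the families agree in weight $w$.
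\end{proof}

\begin{cor}\label{soft}
There is a unique $L_\infty$ structure $\{\ell_n\}$ on $\gl$ such that, for all $P$,
\begin{equation}\label{ward}
(Q+\hbar\Delta_P)\Phi_n^P(a)+\frac12\sum_{0<|S|<n}\{\Phi^P_{|S|}(a_S),\Phi^P_{n-|S|}(a_{S^c})\}_P=\sum_{S\ne\emptyset}\Phi^P_{n-|S|+1}(\ell_{|S|}(a_S),a_{S^c}).
\end{equation}
Here $a=(a_1,\dots,a_n)$ and $S\subset\{1,\dots,n\}$. The brackets preserve weight, and $\Phi$ induces an isomorphism $\MC_\bullet(\gl)\cong\mathcal M_\bullet$.
\end{cor}

\begin{proof}
Let $\eta$ be a parameter of degree $-1$. By \eqref{conj}, and since $\supp K_P\subset Z\cup\supp P$, the elements $\Phi^P(I)+\eta\,\Theta_P(\Phi^P(I))$ form an effective family. By Proposition \ref{bij} it equals $\Phi^P(I+\eta\mathcal F(I))$ for a unique local $\mathcal F(I)$. In other words
\[
\Theta_P(\Phi^P(I))=d\Phi^P_I(\mathcal F(I)).
\]
Take $I=\sum\ep_ia_i$ with square-zero parameters $\ep_i$, and let $\ell_n(a)$ be the coefficient of $\ep_1\cdots\ep_n$ in $\mathcal F(I)$. This gives \eqref{ward}. Since $\Phi_1^{P_0}=\mathrm{id}$, that identity determines the $\ell_n$ recursively, and shows that they are multilinear, symmetric and weight preserving, with $\mathcal F(I)=\sum\ell_n(I,\dots,I)/n!$.

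It also says that the injective coalgebra map defined by $\Phi^{P_0}$ intertwines the coderivation $\{\ell_n\}$ with a square-zero coderivation. This gives the $L_\infty$ relations. Finally the QME reads $d\Phi_I^P(d_\Lambda I+\mathcal F(I))=0$, and $d\Phi^P_I$ is injective.
\end{proof}

\section{Residues and BV master equation}

The brackets of Corollary \ref{soft} are defined only through a recursion among renormalized integrals. We now compute them on chiral functionals, and show that these functionals carry the whole moduli problem.

\subsection{Chiral local functionals and ultra-violet finiteness}

\begin{defn}
A \emph{chiral density} is an expression which is locally a finite sum of terms
\[
a(\varphi)=\alpha\wedge\pa^{\beta_1}\varphi^{i_1}\wedge\dots\wedge\pa^{\beta_k}\varphi^{i_k},\qquad\alpha\in\Omega^{d,\bullet}.
\]
Here $\varphi^i$ are the components of $\varphi\in\E$ in a holomorphic frame, all derivatives are holomorphic, and $\alpha$ is any smooth form. Let $\g\subset\gl$ consist of the functionals whose components are integrals of chiral densities. We use the same letter for a density and its integral.
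\end{defn}

For chiral densities $a_1,\dots,a_n$, let
\[
\omega(a_1,\dots,a_n)=\hbar^{1-n}\Big(\exp\Big(\hbar\sum_{i<j}\pa_{P_0}^{ij}\Big)\,a_1\boxtimes\dots\boxtimes a_n\Big)_{\mathrm{connected}},
\]
where $\pa^{ij}_{P_0}$ contracts one field of $a_i$ with one field of $a_j$. Evaluated on fields, each term is an admissible density on $\Conf_n(X)$.

\begin{prop}\label{finite}
Graphs with chiral vertices have no poles at $\lambda=0$, and
\[
\Phi_n^{P_0}(a_1,\dots,a_n)=\int_{X^n}[\omega(a_1,\dots,a_n)].
\]
\end{prop}

\begin{proof}
We have $\pa^\beta(\rho^\lambda P_0)=\rho^\lambda u(\lambda)$, where $u(\lambda)$ is admissible and $u(0)=\pa^\beta P_0$. Apply Proposition \ref{mero}.
\end{proof}

The same argument applies when some edges carry smooth kernels.

\subsection{Quantum master equation}

\begin{thm}\label{main}
Let $(E,\delta,K_0)$ be a free holomorphic theory on a complex manifold $X$ of dimension $d$, and let $P_0$ be a parametrix.
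\begin{enumerate}
\item The chiral functionals $\g$ form an $L_\infty$ subalgebra of $\gl$, with $\ell_1=Q+\hbar\Delta_{P_0}$ and
\begin{equation}\label{bracket}
\ell_n(a_1,\dots,a_n)=\int_{X^n}\Res\omega(a_1,\dots,a_n),\qquad n\ge2.
\end{equation}
A graph with $n$ vertices and first Betti number $b_1$ contributes only if $n\le(d-1)b_1+2$.
\item For $I\in\g$ of degree $0$, the family $\Phi^P(I)$ solves the QME if and only if
\[
(Q+\hbar\Delta_{P_0})I+\sum_{n\ge2}\frac1{n!}\int_{X^n}\Res\omega(I,\dots,I)=0 .
\]
\item The map $\Phi:\MC_\bullet(\g)\to\mathcal M_\bullet$ is a homotopy equivalence. In particular, every solution of the QME is gauge equivalent to a chiral one, which is unique up to chiral gauge equivalence.
\item Up to weight preserving quasi-isomorphism, $\g$ depends only on $(X,E,\delta,K_0)$.
\end{enumerate}
\end{thm}

\begin{proof}
The formula for $\ell_1$ is \eqref{ward} with $n=1$. On density-valued functions of the fields put $\nabla=\db+Q$, where $\db$ acts on the value and $Q$ acts dually on the fields. On a chiral density, $\nabla$ applies $\db$ to the coefficient $\alpha$ and $\delta$ to the fields. So $\nabla a$ is chiral, and $Q\int a=\int\nabla a$ by Stokes' theorem. Contraction with a smooth kernel also preserves chiral densities. Hence $\ell_1$ preserves $\g$.

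By Proposition \ref{res}(4), the right side of \eqref{bracket} is the integral of a chiral density supported in $\bigcap\supp a_i$. We prove \eqref{bracket} by induction on $n$ in Steps 1--3. Fix a Taylor component and its input fields. Since $P_0$ is properly supported, we may assume that the $a_i$ are compactly supported.

\smallskip\noindent\emph{Step 1: The bracket as a distribution.}
On $\Conf_n(X)$ all kernels are smooth and $QP_0=-K_{P_0}$. The Leibniz rule shows that $\nabla\omega(a)-\sum_i\omega(a_1,\dots,\nabla a_i,\dots,a_n)$ is a sum of graph integrands in which one edge carries $K_{P_0}$. Since $\int\db[\omega]=0$, we also have
\[
Q\int[\omega]=\int[\nabla\omega]-\int[\db\omega]=\int[\nabla\omega]+\int\big(\db[\omega]-[\db\omega]\big).
\]
Insert this in \eqref{ward} for $P=P_0$, using Proposition \ref{finite}. The terms containing $\nabla a_i$ cancel, and we obtain
\begin{equation}\label{three}
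\ell_n(a)=\int\big(\db[\omega]-[\db\omega]\big)+\int[\omega']-\sum_{1<|S|<n}\Phi^{P_0}_{n-|S|+1}(\ell_{|S|}(a_S),a_{S^c}).
\end{equation}
Here $\omega'$ collects all integrands in which an edge or self-loop carries $K_{P_0}$. It is admissible, and like $\omega$ it is linear over $C^\infty(X)$ in each $a_i$.

Replace $a_i$ by $f_ia_i$ with $f_i\in C^\infty(X)$, and put $f=f_1\boxtimes\dots\boxtimes f_n$. Apply the induction hypothesis and Proposition \ref{res}(4), with a partition of unity, to the last sum in \eqref{three}. We find that $\ell_n(f_1a_1,\dots,f_na_n)=T(f)$, where $T$ is the compactly supported distribution
\begin{equation}\label{T}
T(f)=\int f\,\db[\omega]+\int f\,[\omega'-\db\omega]-\sum_{1<|S|<n}\sum_\beta\int_{Z_S}(\pa^\beta f)|_{Z_S}\,[\omega_{S,\beta}].
\end{equation}
Here $Z_S\cong X^{n-|S|+1}$ is the diagonal where the points of $S$ coincide, the $\pa^\beta$ are holomorphic derivatives in charts, and the $\omega_{S,\beta}$ are admissible.

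\smallskip\noindent\emph{Step 2: $T$ is supported on $Z_n$.}
A point outside $Z_n$ has a neighborhood $U_1\times\dots\times U_n$ with $\bigcap U_i=\emptyset$. Take $f_i\in C_c^\infty(U_i)$, and apply \eqref{ward} to the densities $f_ia_i$. By Proposition \ref{bij} and the induction hypothesis, every term other than $\Phi_1^P\ell_n$ is supported on configurations of points $x_i\in\supp f_i$ that are linked together by pairs in $Z\cup\supp P$. If $P$ is supported close enough to $Z$, there are no such configurations. Since $\Phi^P_1$ is invertible, $T(f)=0$. Such products $f$ span a dense space of test functions on the neighborhood.

\smallskip\noindent\emph{Step 3: Only the residue survives.}
Let $r=\sum_{i<j}\rho_{ij}$, and let $\chi=1$ near $0$. By Step 2,
\[
\ell_n(a)=T(1)=T(\chi(r/\ep))\quad\text{for all }\ep>0 .
\]
Let $\ep\to0$. By Proposition \ref{res}, the first term of \eqref{T} tends to $\int\Res\omega$ and the second tends to $0$. In the remaining terms, $\pa^\beta\chi(r/\ep)$ is a linear combination of functions
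\[
\chi_j(r/\ep)\prod_{i=1}^j\frac{\pa^{\beta_i}r}{r},\qquad\chi_j(x)=x^j\chi^{(j)}(x).
\]
Near $Z_n$, all holomorphic derivatives of $r$ lie in the ideal generated by the $\bar z_i-\bar z_j$. So the quotients $\pa^{\beta_i}r/r$ restrict to admissible functions on $Z_S$. Moreover $Z_S$ has at least two factors, and $r|_{Z_S}$ is of the type allowed in Proposition \ref{res}. Part (2) of that proposition shows that these terms tend to $0$. This proves \eqref{bracket}.

A graph has $n-1+b_1$ edges, each of antiholomorphic degree at most $d-1$. By Proposition \ref{res}(4), the product of its propagators has zero residue unless $(d-1)(n-1+b_1)\ge d(n-1)-1$. This is the stated bound, so (1) is proved. Part (2) follows from (1) and Corollary \ref{soft}.

\smallskip\noindent\emph{Step 4: Reduction to chiral interactions.}
We show that $\g\subset\gl$ is a quasi-isomorphism in each weight; compare \cite{Wi}. In a fixed weight, the filtrations by powers of $\hbar$ and by the grading of $E$ are finite. So we may replace $\ell_1$ by $\db$. Taking $S_k$-invariants is exact, so we may also drop the symmetry condition.

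By integration by parts, a $k$-linear local functional is uniquely $\int\langle D(\varphi_1,\dots,\varphi_{k-1}),\varphi_k\rangle$, where $D$ is a polydifferential operator with values in $\Omega^{d,\bullet}(X,E^*)$. These operators form a fine sheaf, and so do the chiral ones. Let $\iota_{j,b}$ denote contraction of $\varphi_j$ with $\pa/\pa\bar z^b$, and let $\db_{j,b}$ denote the corresponding derivative. In a chart,
\[
\{\text{all }D\}=\{\text{chiral }D\}\otimes\C[\iota_{j,b},\db_{j,b}]_{j<k,\ b\le d}
\]
as complexes, where the differential sends $\iota_{j,b}$ to $\db_{j,b}$. The second factor is a Koszul complex with cohomology $\C$. The inclusion is thus a quasi-isomorphism of bounded complexes of fine sheaves, and hence of their global sections.

By \cite[Theorem 1.1]{DR}, a morphism of complete filtered $L_\infty$ algebras, with filtrations $\mathfrak a=F_1\supset F_2\supset\cdots$, induces a homotopy equivalence on $\MC_\bullet$ if it is a quasi-isomorphism on every $F_w$. We apply this to the weight filtration. With Corollary \ref{soft} it gives (3).

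\smallskip\noindent\emph{Step 5: Independence of choices.}
The brackets in (1) do not involve $\rho$. Given any two parametrices $P_0,P_1$, take $H$ from Proposition \ref{param} and put
\[
\mathbf P=P_0+\tau(P_1-P_0)+d\tau\,H .
\]
Then $K_0-(Q+d_\tau)[\mathbf P]$ is smooth, so $\mathbf P$ is a parametrix with coefficients in $\Omega_1=\C[\tau,d\tau]$. In each weight our constructions are polynomial in the parametrix. Section \ref{effective} and Steps 1--3 therefore apply over $\Omega_1$, with $Q+d_\tau$ in place of $Q$. They give an $L_\infty$ structure on $\g\hat\otimes\Omega_1$ with $\ell_1=Q+d_\tau+O(\hbar)$. Evaluation at $\tau=0$ and $\tau=1$ gives strict morphisms to the two algebras being compared. These are quasi-isomorphisms in each weight, by the $\hbar$-filtration and the Poincar\'e lemma.
\end{proof}

\subsection{Heat kernel regularization}
Let $X$ be compact with a smooth K\"ahler metric, and give each graded piece of $E$ a smooth Hermitian metric. Put $\Box=[\db,\db^*]$, and let $P_\ep^L$ be the symmetrization of
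\[
\int_\ep^L(\db^*e^{-t\Box}\otimes1)K_0\,dt .
\]
We assume that $d=1$ or that $[\delta,\db^*]=0$. This is used only to make the heat kernel compatible with $\delta$.

\begin{thm}\label{heat}
The form $P_0^L$ is a parametrix. For every $I\in\g$ of degree $0$, the limits
\[
I^L=\lim_{\ep\to0}e^{\hbar\pa_{P_\ep^L}}I\in\g,\qquad I[L]=\lim_{\ep\to0}W(P_\ep^L,I)
\]
exist. With $P_0=P_0^L$ we have $I[L]=\Phi^{P_0}(I^L)$. Consequently $\{I[L]\}_{L>0}$ solves the QME if and only if $I^L$ is an MC element for the brackets \eqref{bracket}.
\end{thm}

\begin{proof}
By Proposition \ref{heatpv}, $P_0^L$ is admissible and $P_\ep^L\to[P_0^L]$. Hence $K_0-\db[P_0^L]$ is the symmetrization of $(e^{-L\Box}\otimes1)K_0$, which is smooth. If $[\delta,\db^*]=0$, then $\delta[P_0^L]=0$. If $d=1$, then $\delta[P_0^L]$ is a $(0,0)$-current with smooth $\db$, so it is smooth. In both cases $P_0^L$ is a parametrix.

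Summing over self-loops first, $W(P_\ep^L,I)$ is the sum over graphs without self-loops whose vertices carry $e^{\hbar\pa_{P_\ep^L}}I$. By Proposition \ref{heatpv}, the coefficients of these vertices converge in $C^\infty$, and the products of propagators converge to principal values. Now apply Proposition \ref{finite} and Theorem \ref{main}.
\end{proof}

\begin{rmk}\label{nonkahler}
Theorem \ref{heat} is false for general Hermitian metrics, for the same reason that the local index theorem fails for them \cite{GNP}. Take the metric $e^f\sum|dz^a|^2$ on a torus of complex dimension $2$. On $\Omega^{0,\bullet}$ we have, up to a constant,
\[
\db^*=-e^{-f}\textstyle\sum_a\iota_a\big(\pa_a+(2-N)f_a\big),
\]
where $N$ is the form degree and $\iota_a$ is contraction with $\pa/\pa\bar z^a$. Write $\Box$ as a connection Laplacian plus a potential $U$. The supertrace detects only terms quartic in the $d\bar z^a$ and $\iota_a$. To first order in $f$, the only such term of $U$ is $\sum f_{a\bar c}\,d\bar z^c\iota_aN$. So $\operatorname{str}U=\sum f_{a\bar a}+O(f^2)$, which is not identically zero when $f$ is a small multiple of a nonconstant function.

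The heat expansion \cite{BGV} now gives $\operatorname{Str}(\psi e^{-\ep\Box})\sim c/\ep$, with $c\neq0$ for a suitable function $\psi$. Take $E=\OO\oplus K_X[1]$ with fields $\gamma,\beta$ and the induced metrics, and let $I=\int\db\psi\,\beta\gamma^2$. By Stokes' theorem, the one-leg tadpole at $\gamma=1$ is a nonzero multiple of $\operatorname{Str}\big(\psi(e^{-\ep\Box}-e^{-L\Box})\big)$, which diverges. Theorem \ref{main} is unaffected, since Proposition \ref{param} uses no metric.
\end{rmk}

\section{Application: vertex algebras on Riemann surfaces}

\subsection{The modes Lie algebra}
Let $X=\Sigma$ be any Riemann surface. In a chart with a holomorphic frame we can write $K_0=\db[G]$, where $G(z,w)$ is a symmetric meromorphic kernel with poles on $Z$. It is unique up to a holomorphic kernel. It defines an operator product on $\C[[\pa^k\varphi^i]][[\hbar]]$ by Wick's formula
\[
A(z)A'(w)=e^{\hbar\pa_G^{12}}\big(A(z)\boxtimes A'(w)\big).
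\]
For a symplectic theory we may choose the frame so that $G$ is a constant matrix divided by $z-w$, and this is the $\beta\gamma$--$bc$ vertex algebra. A double pole gives the Heisenberg vertex algebra.

A change from $G$ to $G'$ is accompanied by the change of normal ordering $e^{\hbar\pa_{G'-G}}$. These maps glue the local pieces to a holomorphic bundle $\V$ with a connection $\pa$. It is the chiral Weyl algebra of \cite[Section 3.8]{BD}; see also \cite{Gui}. The kernel $\delta G$ is holomorphic, and the operators $\delta-\hbar\pa_{\delta G}$ glue to a differential $\delta_\V$.

Let $\V^+$ be the positive weight part of $\V$ modulo multiples of the vacuum, and put
\[
\oint_\Sigma\V=\Omega^{1,\bullet}(\Sigma,\V^+)\big/\pa\,\Omega^{0,\bullet}(\Sigma,\V^+),\qquad[A,A']=\operatorname*{res}_{z=w}A(z)A'(w).
\]
As in \cite{Li}, the residue of $(z-w)^{-k-1}dz\wedge\psi$ for a smooth $\psi$ means $\frac1{k!}\pa_z^k\psi|_{z=w}$. On holomorphic sections this is the Borcherds commutator of modes.

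\begin{thm}\label{curve}
On any Riemann surface, $\ell_n=0$ on $\g$ for $n\ge3$. The map given locally by $\sigma(A)=\int e^{\hbar\pa_{P_0-G}}A$ is an isomorphism
\[
\sigma:\Big(\oint_\Sigma\V,\ \db+\delta_\V,\ \frac{2\pi i}{\hbar}[-,-]\Big)\longrightarrow(\g,\ell_1,\ell_2).
\]
Hence, for $A$ of degree $0$, the family $\Phi^P(\sigma A)$ solves the QME if and only if
\[
(\db+\delta_\V)A+\frac{\pi i}{\hbar}[A,A]=0,
\]
and $\MC_\bullet(\oint_\Sigma\V)\simeq\mathcal M_\bullet$.
\end{thm}

\begin{proof}
For $d=1$ the bound in Theorem \ref{main}(1) reads $n\le2$. The current $[P_0-G]$ has type $(0,0)$ and smooth $\db$, so it is smooth. The operators $e^{\hbar\pa_{P_0-G}}$ respect the gluing and commute with $\pa$. So they identify $\Omega^{1,\bullet}(\Sigma,\V^+)$ with chiral densities of positive weight.

Using a partition of unity, a multilinear chiral density equals $\langle D(\varphi_1,\dots,\varphi_{k-1}),\varphi_k\rangle$ modulo the image of $\pa$. Its integral vanishes only if $D=0$. Therefore $\sigma$ is bijective. It intertwines the differentials by \eqref{conj}, applied in the chart with $K_G=K_0-Q[G]=-\delta G$.

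For the bracket we may assume that $A,A'$ are supported in one chart. The disconnected term has no residue, and $\Res$ is linear over smooth forms. Splitting $P_0=G+(P_0-G)$ on each edge in \eqref{bracket} gives
\[
\ell_2(\sigma A,\sigma A')=\hbar^{-1}e^{\hbar\pa_{P_0-G}}\int\Res\big(A(z)A'(w)\big).
\]
By the Cauchy--Pompeiu formula, the right side is $\frac{2\pi i}\hbar\sigma[A,A']$.
\end{proof}

\begin{rmk}
Take a constant symplectic theory on a flat elliptic curve, and let $A$ have constant coefficients. Then $\db A=0$ and $\delta G=0$. The kernel $P_\ep^L$ is the lattice sum of $G\cdot(e^{-c|\zeta|^2/L}-e^{-c|\zeta|^2/\ep})$ for a constant $c>0$. Its holomorphic jets along $Z$ therefore tend to those of $P_0^L-G$. So $I=\int A$ has $I^L=\sigma A$, and Theorems \ref{heat} and \ref{curve} recover the main theorem of \cite{Li} in this case, up to the normalization of the pairing and the integral.
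\end{rmk}

\subsection{Example: Poisson $\sigma$-model in any genus}
Let $\Sigma$ be compact and connected of genus $g$. Let $\E=\Omega^\bullet(\Sigma)\otimes(V\oplus V^*[1])$ with $\delta=\pa$, where $\dim V<\infty$. The Poisson kernel is the current of integration over $Z$ times the canonical tensor $C$. By the Poincar\'e--Lelong formula, $P_0=\theta C$ with $\theta=\frac1{2\pi i}\pa\log\rho$ is a parametrix. We have $K_{P_0}=eC$, where $e$ is Poincar\'e dual to $Z$. We also write $e$ for its restriction to $Z$, so $\int_\Sigma e=2-2g$.

Consider the functionals $\int\alpha f(\varphi)$, with $\alpha\in\Omega^\bullet(\Sigma)$ and $f$ a formal polyvector field on $V$. Since $\theta\wedge\theta=0$, multiple contractions vanish. These functionals thus form a subalgebra, with the Schouten bracket and the differential $d+\hbar e\dv$. The argument of Step 4, with $d$ in place of $\db$, shows that it is quasi-isomorphic to $\gl$.

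\begin{prop}
Let $\pi$ be a formal Poisson structure on $V$ vanishing at the origin. There is a solution of the QME with classical interaction $\int\pi(\varphi)$ if and only if $g=1$ or $\dv\pi$ is Hamiltonian.
\end{prop}

\begin{proof}
If $g=1$, write $e=d\alpha$ and take $\pi\pm\hbar\alpha\dv\pi$. If $\dv\pi=[\pi,f]$, take $\pi\pm\hbar ef$. With the appropriate sign these are MC elements, because $[\pi,\dv\pi]=0$ and the products $\alpha^2$, $e\alpha$, $e^2$ vanish.

Conversely, the MC equation in $\gl$ at order $\hbar$ says that $e\dv\pi$ is exact for $d+\{\int\pi,-\}$. Filtering by polynomial degree, the inclusion of the subalgebra is a quasi-isomorphism for this differential too. So $e\dv\pi$ has a primitive in the subalgebra. Integrating the two-form component over $\Sigma$ gives $(2-2g)\dv\pi=[\pi,f]$ for some $f$.
\end{proof}

The case $g=1$ is in \cite{Li}, and the unimodularity condition is familiar from \cite{BZ,BCM}. Here it appears as the exact condition to all loop orders, among all local quantizations.

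\appendix
\section{Analytic results on principal values and heat kernels}

\subsection*{Principal values}
We work in a polydisc in $X[n]$ with coordinates $x=(s_1,\dots,s_m,y)$. Let $\operatorname{pv}\!\int$ denote the iterated integral in which the arguments of the $s_i$ are integrated first.

\begin{lem}\label{dom}
The average of $s^{-k}\psi$ over a torus $|s_i|=p_i$ is bounded by $C\|\psi\|_{C^{|k|}}$, uniformly in $p\in(0,1)^m$. Suppose that $F_\ep(x,p)$ is continuous in $p$ and smooth in $x$ with fixed compact support, that
\[
\|F_\ep(\cdot,p)\|_{C^{|k|}}\le C\prod(1+|\log p_i|)^N,
\]
and that $F_\ep(\cdot,p)\to F_0(\cdot,p)$ uniformly for each $p$. Then
\[
\operatorname{pv}\!\int s^{-k}F_\ep(x,|s|)\longrightarrow\operatorname{pv}\!\int s^{-k}F_0(x,|s|).
\]
\end{lem}

\begin{proof}
In one variable, the Taylor monomials $s^a\bar s^b$ with $a+b<k$ average to zero against $s^{-k}$, and the remainder is $O(|s|^k)$. Apply this in each variable. The second claim follows by dominated convergence in $(p,y)$.
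\end{proof}

We also use a local product structure. Near a point of $X^n$, choose charts around the $x_i$, using the same chart for coinciding points. Simultaneous translation preserves all diagonals. So locally $X[n]$ is the product of a chart for $x_1$ with a fixed manifold, and the $s_i$ can be taken to be functions on the latter. A distribution in the $s_i$ times a test form therefore has smooth pushforward to $X$.

\begin{proof}[Proof of Proposition \ref{mero}]
On $X[n]$ we have $\prod\rho_e^{\lambda_e}=v_\lambda\prod|s_i|^{2\mu_i}$, with $v_\lambda$ smooth, entire in $\lambda$, and $v_0=1$. If $s_i$ defines $D_S$, then $\mu_i$ is the sum of the $\lambda_e$ over the edges inside $S$. If there are no such edges, the integrand has no singularity in $s_i$.

The distribution $|s|^{2\mu}s^{-k}\bar s^{-l}$ equals $\pa_s^k\pa_{\bar s}^l|s|^{2\mu}$ divided by a polynomial in $\mu$. It is thus meromorphic for $\operatorname{Re}\mu>-1$. Logarithms are obtained by differentiating in $\mu$. This gives the continuation, and the product structure gives smoothness.

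In the admissible case there are no negative powers of $\bar s_i$. By Lemma \ref{dom}, the iterated integral then converges and is holomorphic for $\operatorname{Re}\mu_i>-1$. Its value at $0$ is $\operatorname{pv}\!\int$ of the integrand at $\lambda=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{res}]
(1) The last argument shows that $[u]$ exists and is given in charts by $\operatorname{pv}\!\int$. So it is independent of $\rho$ and linear over smooth forms. With $h=\prod\rho_{ij}$ and $\xi$ a holomorphic vector field, $\xi(h^\mu u)=h^\mu\xi u+\mu h^\mu(\xi h/h)u$. Since $\xi h/h$ is admissible, the last term vanishes at $\mu=0$.

(2) Let $s_1$ define $D_{\{1,\dots,n\}}$; charts away from this divisor contribute nothing for small $\ep$. The ideal of $Z_n$ is the sum of the ideals of the pairwise diagonals, so $r=|s_1|^2v$ with $v$ smooth and positive. The functions $\chi(p_1^2v(x)/\ep)$ are uniformly bounded in every $C^k$ norm in $x$. For fixed $p_1$ they vanish when $\ep$ is small. Apply Lemma \ref{dom}.

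(3) Locally, $[u]$ is a sum of smooth forms times tensor products of one-variable principal values. In one variable,
\[
\db[u]-[\db u]=\Big(\mu|s|^{2\mu}\frac{d\bar s}{\bar s}\wedge u\Big)\Big|_{\mu=0}.
\]
This vanishes if $u$ has a factor $\bar s$ or $d\bar s$. For $u=s^{-k}$ it is supported at $s=0$ and is killed by $\bar s$ and $d\bar s$. Hence on $X[n]$ we have $\db[u]=[\db u]+\sum_iR_i$, where $R_i$ is a sum of smooth forms times $\db[s_i^{-k}]$ times principal values in the other variables.

For $i\ne1$, the current $R_i$ takes finitely many derivatives in $s_i$, sets $s_i=0$, and takes a principal value. The argument for (2) then gives $\chi(r/\ep)R_i\to0$. On the other hand $\chi(r/\ep)R_1=R_1$. So $\Res u$ is the pushforward of $R_1$, which gives the formula for $n=2$. Linearity over smooth forms follows from the Leibniz rule and (2).

(4) Let $\zeta$ denote the $d(n-1)$ coordinates $z_i-z_1$. They are divisible by $s_1$, so $\Res u$ is killed by all components of $\bar\zeta$ and $d\bar\zeta$. A current supported on $\zeta=0$ with this property is divisible by the product of all the $d\bar\zeta$. This gives the degree bound. It also involves only holomorphic transverse derivatives of the delta function, which gives the stated formula with currents $c_\beta$. Each $c_\beta$ is a multiple of the pushforward of $\zeta^\beta\Res u$ to $X$, so it is smooth by the product structure.
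\end{proof}

\subsection*{Heat kernels}
Let $X$ be compact K\"ahler. Regard the heat kernel $k_t$ of $\Box$ as a $(0,d)$-form on $X^2$ with values in $E\boxtimes(E^*\otimes K_X)$. Let $\nu=g_{a\bar b}(w)\zeta^a\bar\zeta^b+O(|\zeta|^3)$ be the normalized squared distance; repeated indices are summed. We use the standard expansion \cite[Theorems 2.26 and 2.30]{BGV}. Modulo forms smooth on $t\ge0$,
\[
k_t=t^{-d}e^{-\nu/t}a(z,w,t),
\]
where $a$ is smooth on $t\geq0$ and supported near $Z$. The right side solves the heat equation formally in $t$ near $Z$. The leading term $a_0=a|_{\zeta=0,t=0}$ is a multiple of $d\bar\zeta^1\cdots d\bar\zeta^d$.

Let $\iota_b$ be contraction with $\pa/\pa\bar z^b$, and put $\iota=\bar\zeta^b\iota_b$. Let $\mathcal G$ be the span of the forms
\[
e^{-\nu/t}\,t^{-|\beta|-|\gamma|}\,\bar\zeta^\beta d\bar\zeta^\gamma\wedge b(z,w,t),\qquad b\text{ smooth on }t\ge0 .
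\]
For real-analytic metrics the next lemma corresponds to \cite[Theorem 4.3]{WY1}.

\begin{lem}\label{getzler}
Near $Z$ we have $\nu=\sum h_{ab}\zeta^a\bar\zeta^b$ with smooth $h_{ab}$. Modulo forms smooth on $t\ge0$, we have $\db_z^*k_t\in\mathcal G+t^{-1}\iota\mathcal G$.
\end{lem}

\begin{proof}
We use Taylor series in $\zeta,\bar\zeta,t$, with coefficients smooth in $w$. Give $\bar\zeta,d\bar\zeta,t$ \emph{height} $1$, and give $\zeta,d\bar w$ height $0$. A smooth form whose series has height at least $m$ lies in the ideal $(\bar\zeta,d\bar\zeta,t)^m$. Indeed, Borel's lemma reduces this to flat forms, and these can be divided by $(|\zeta|^2+t^2)^m$.

Set $\bar\zeta=0$ in the series of the eikonal equation $g^{a\bar b}\nu_a\nu_{\bar b}=\nu$. If $\nu|_{\bar\zeta=0}$ had a lowest term, of degree $j\ge3$, the equation would force $j=1$. So $\nu|_{\bar\zeta=0}=0$, and by reality $\nu|_{\zeta=0}=0$. Borel's lemma gives the first claim.

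Since the metric is K\"ahler, $\db^*=-D^b\iota_b$ with $D^b=g^{a\bar b}(\pa_a+A_a)$, where $A$ is the Chern connection of $E$. Hence
\[
\Box=-D^b\pa_{\bar b}-[\pa_{\bar c},D^b]\,d\bar z^c\iota_b,
\qquad
[\pa_t+\Box,\ \iota-t\db^*]=[\pa_{\bar c},D^b]\,\bar\zeta^c\iota_b .
\]
The operator $\pa_t+\Box$ lowers height by at most one, and the last commutator does not lower height. Both properties survive conjugation by $t^{-d}e^{-\nu/t}$, because $\nu$ has height at least $1$. By the eikonal equation,
\[
\mathcal H:=t^{d+1}e^{\nu/t}(\pa_t+\Box)t^{-d}e^{-\nu/t}=t\pa_t+\zeta\pa_\zeta+\bar\zeta\pa_{\bar\zeta}+\mathcal H'.
\]
Here $\mathcal H'$ has smooth coefficients and does not lower height. It strictly raises order, if $\zeta,\bar\zeta$ have order $1$ and $t$ has order $3$. Looking at a term of least order among those of height less than $m$, we conclude:
\begin{equation}\label{star}
\text{if $f|_{\zeta=0,t=0}=0$ and $\mathcal Hf$ has height $\ge m$, then $f$ has height $\ge m$.}
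\end{equation}

Since $\mathcal H(a-a_0)=-\mathcal Ha_0$ as series, \eqref{star} shows that $a$ has height at least $d$. Thus $k_t\in\mathcal G$ modulo smooth forms. Next write $(\iota-t\db^*)t^{-d}e^{-\nu/t}a=t^{-d}e^{-\nu/t}f$. The form $f$ is smooth and vanishes at $\zeta=0$, $t=0$. By the commutator formula, $\mathcal Hf$ has height at least $d+1$, and by \eqref{star} so does $f$. Therefore $t^{-d}e^{-\nu/t}f\in t\mathcal G$, which proves the lemma.
\end{proof}

\begin{prop}\label{heatpv}
The form $P_0^L$ is admissible. As $\ep\to0$, the restrictions to $Z$ of the holomorphic derivatives of $P_\ep^L$ converge in $C^\infty$. For every graph without self-loops,
\[
\prod_e\pa^{\beta_e}P_\ep^L\longrightarrow\Big[\prod_e\pa^{\beta_e}P_0^L\Big]
\]
as currents on $X^n$.
\end{prop}

\begin{proof}
The space $\mathcal G$ is stable under holomorphic derivatives in $z$ and $w$, because $\nu\in(\bar\zeta)$. These derivatives commute with $\iota$. The kernel $(\db^*e^{-t\Box}\otimes1)K_0$ is obtained from $\db_z^*k_t$ by a holomorphic differential operator in $w$. So, modulo forms smooth on $t\geq0$, all its holomorphic derivatives lie in $\mathcal G+t^{-1}\iota\mathcal G$. On $Z$ only the terms of $\mathcal G$ with $\beta=\gamma=0$ survive, and these are smooth on $t\ge0$. This proves the second claim.

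In a standard chart of $X[2]$ we have $\nu=|s|^2v$ with $v>0$, and $\iota$ is contraction with $\bar s\pa_{\bar s}$. For $m=|\beta|+|\gamma|\ge1$, the form $\bar\zeta^\beta d\bar\zeta^\gamma$ lies in $(\bar s^m,\bar s^{m-1}d\bar s)$, and $\iota$ maps this ideal into $(\bar s^m)$. Also $\iota$ maps smooth forms into $(\bar s)$. Write $\bar s^m=s^{-m}|s|^{2m}$. Up to a family converging in $C^\infty$, each $\pa^\beta P_\ep^L$ is then a finite sum of terms $s^{-m}F_\ep(x,|s|)$ with
\[
F_\ep(x,p)=\int_\ep^L\Big(\frac{p^2}t\Big)^me^{-p^2v(x)/t}\,b(x,t)\,\frac{dt}t,\qquad m\ge0.
\]
Here $b$ is smooth on $t\geq0$, and when $m=0$ it is divisible by $t$ or by $d\bar s$.

For $j\geq0$, the function $\int_0^Lt^je^{-\nu/t}dt$ is an entire function of $\nu$ plus a multiple of $\nu^{j+1}\log\nu$. A Taylor remainder of order $N$ in $t$ contributes a $C^N$ function of $\nu\ge0$. By Borel's lemma,
\[
\int_0^Le^{-\nu/t}b\,dt=b'+b''\,\nu\log\nu
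\]
with $b',b''$ smooth in $(x,\nu)$. Apply $\nu^m(-\pa_\nu)^{m+1}$. It follows that $F_0(x,|s|)$ is a smooth form plus $\nu^m\log\nu$ times a smooth form. This is admissible if $m\ge1$, or if $b$ is divisible by $d\bar s$. If $m=0$ and $b$ is divisible by $t$, the displayed formula applies directly. This proves the first claim.

Finally, $x$-derivatives of $F_\ep$ only introduce further powers of $p^2/t$. So every $C^k$ norm of $F_\ep(\cdot,p)$ is $O(1+|\log p|)$, uniformly in $\ep$, and $F_\ep\to F_0$ for fixed $p$. On $X[n]$, the function $s$ belonging to an edge is a unit times a monomial in the $s_i$. We absorb the unit into $v$ and $b$. The product over the edges then satisfies the hypotheses of Lemma \ref{dom}, which proves the last claim.
\end{proof}

\end{document}
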